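\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\tl}{\tilde}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\ch}{ch}
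\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Characters of twisted super Yangians]{Irreducible characters of twisted super Yangians of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characters of all irreducible highest weight modules with finite-dimensional weight spaces over the twisted super Yangians of type AIII, for arbitrary parity and sign sequences. This covers all finite-dimensional irreducible modules, in particular those of the twisted super Yangians of quasi-split type A. The characters and the decomposition numbers of standard modules are expressed through Springer representations and the intersection cohomology of graded nilpotent orbits of symplectic groups. The proof reduces each module, up to any prescribed depth, to a module in the image of the Drinfeld functor.
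\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reflection equation goes back to Cherednik \cite{Che84}, and Sklyanin \cite{Skl88} made it the basis of the theory of integrable open spin chains. For the Yang R-matrix it defines the reflection algebras of Molev and Ragoucy \cite{MR02}, which are the type AIII counterparts of Olshanski's twisted Yangians \cite{Ols92}. Their super analogues $\B_{\bm s,\bm\ve}$, the twisted super Yangians of type AIII, govern the open $\mathfrak{gl}_{m|n}$ spin chains \cite{RS07,BR09}. They depend on a parity sequence $\bm s$ and on a sign sequence $\bm\ve$, which lists the eigenvalues of the boundary matrix.

Molev and Ragoucy classified the finite-dimensional irreducible modules for $n=0$. Lu \cite{Lu23} developed highest weight theory for all $\bm s,\bm\ve$ and extended the classification to several super families. In \cite{Lu26} he found a Drinfeld presentation and the center in the quasi-split case. A highest weight, however, does not reveal the dimension or the weight multiplicities of a module. For Yangians of type A these are given by Kazhdan--Lusztig theory \cite{Ara99,BK08}. The same holds for $\mathfrak{gl}_{m|n}$ \cite{CLW15,BLW17} and, by recent work of Cheng and Wang \cite{CW26}, for finite $W$-superalgebras of type A; see also \cite{LP26}.

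In type AIII the closest results construct particular families of modules. Chen, Guay and Ma \cite{CGM14} defined a Drinfeld functor from graded Hecke algebras of type BC and showed that it sends simple modules to simple modules or zero. This functor was extended to the super case in \cite{Lu23}. For ordinary quasi-split twisted Yangians, Su and Yang \cite{SY26} obtained irreducible modules from Steinberg varieties of type C. Shen, Song and Xiong \cite{SSX26} described weight modules over certain truncated shifted twisted Yangians diagrammatically. The Drinfeld functor produces only subquotients of tensor products of vector representations with a one-dimensional boundary module. In the super case these are very special even among finite-dimensional modules, since the part of a highest weight attached to an odd root involves free complex parameters. To our knowledge, no general character formula has been published.

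In this paper we solve the character problem for all $\bm s$ and $\bm\ve$. Put $N=m+n$. To a complex $N\times k$ matrix $Z$ we attach a standard module $M(Z)$, built from $k$ evaluation Verma modules, and its top composition factor $L(Z)$. Up to a scalar twist, every irreducible highest weight module with finite-dimensional weight spaces is some $L(Z)$; see Proposition~\ref{prop:all}. From $Z$ and a large integer $\kappa$ we construct an explicit semisimple element of $\mathfrak{sp}_{2l}$, a weight $\lambda$, and a Langlands parameter $\phi$. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:intro}
\ch L(Z)=\lim_{\kappa\to\infty}\ \fD^{(N-1)k}\,x^{-\lambda}\sum_{\psi}(\mathsf P^{-1})_{\phi\psi}\,\mathsf c(\mathsf E_\psi).
\end{equation}
Here $\fD$ is the super Weyl denominator, $\mathsf P$ is the matrix of Kazhdan--Lusztig multiplicities for graded nilpotent orbits, and $\mathsf c(\mathsf E_\psi)$ is the supersymmetric Frobenius characteristic of a Springer representation. Each coefficient in \eqref{eq:intro} is constant beyond an explicit value of $\kappa$, linear in its depth. The theorem also gives all composition multiplicities of $M(Z)$. It follows that $\ch L(Z)$ depends only on the integral sums and differences of the entries of $Z$; see Corollary~\ref{cor:pattern}.

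The new ingredient is Proposition~\ref{prop:sep}: tensoring an irreducible module with a Verma module whose parameters are well separated preserves irreducibility up to a prescribed depth $d$. We prove it by counting the poles of a determinant of the reflection matrix. It lets us adjoin columns to $Z$ and then rearrange each row, so that every column of the resulting matrix $\widehat Z$ comes from a hook partition. The proof of the main theorem is summarized by
\[
A\otimes M(Z)\ \sim_d\ M(\widehat Z)\ \sim_d\ \F(\mathsf I).
\]
Here $A$ is a product of Verma modules, $\F$ is the Drinfeld functor, $\mathsf I$ is an induced Hecke algebra module, and $\sim_d$ means equality of composition factors up to depth $d$. The idea of reaching modules in a category $\cO$ as limits of finite-dimensional ones is due to Hernandez and Jimbo \cite{HJ12}; see \cite{Zha17} for superalgebras.

Two limitations should be mentioned. The parameter $\phi$ is singled out by a computable multiplicity-one condition, and we do not give a closed combinatorial rule for it. Also, our bound on $\kappa$ is very large, and we have not tried to optimize it.

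Section~\ref{sec:def} fixes notation. Section~\ref{sec:hw} parametrizes the irreducible modules by matrices $Z$. Section~\ref{sec:hecke} treats graded Hecke algebras and the Drinfeld functor. The main results are stated and proved in Section~\ref{sec:main}, using two statements on tensor products that are established in Section~\ref{sec:sep}.

\section{Twisted super Yangians}\label{sec:def}

\subsection{Super Yangians and Verma modules}
The ground field is $\C$. Let $N=m+n\ge2$. Fix $\bm s=(s_1,\dots,s_N)$ with $s_i=(-1)^{|i|}$, where $1$ occurs $m$ times, and put $\varrho_i=s_1+\dots+s_i$. Let $V$ be the superspace with basis $v_i$ of parity $|i|$. Let $E_{ij}$ be the matrix units, $P$ the super flip on $V\otimes V$, and $R(u)=1-P/u$.

We identify an even operator $A$ on $V\otimes X$ with a matrix $(a_{ij})$ of operators on $X$, using the signs of \cite[\S2]{Lu23}, for which matrices multiply by the usual rule. For homogeneous $\xi$ we have $A(v_j\otimes\xi)=\sum_i\pm v_i\otimes a_{ij}\xi$, with the sign $+$ for $i=j$. Modules that differ by a change of parity are identified.

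The super Yangian is generated by the coefficients of a matrix $T(u)=1+O(u^{-1})$ subject to $R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$. An \emph{evaluation module} is one in which $T(u)=1-\Omega/u$. The entries of $\Omega$ then satisfy
\begin{equation}\label{eq:gl}
[\omega_{ij},\omega_{kl}]=(-1)^{|i||j|+|i||k|+|j||k|}(\delta_{il}\omega_{kj}-\delta_{kj}\omega_{il}),
\end{equation}
so they define an action of $\mathfrak{gl}_{m|n}$. For instance, $V$ is an evaluation module with $\Omega=P$, and there $\omega_{ij}=\pm E_{ji}$ and $\omega_{ii}=s_iE_{ii}$.

Let $\delta_1,\dots,\delta_N$ be the standard basis of $\Z^N$, and let $Q_+$ be the monoid generated by the simple roots $\delta_i-\delta_{i+1}$. The height of $\beta=\sum\beta_i\delta_i\in Q_+$ is called its \emph{depth}; it is at least $\max_i|\beta_i|$. The $(i,j)$ entry of a generating matrix has degree $\delta_i-\delta_j$. It is called \emph{raising} if $i>j$ and \emph{lowering} if $i<j$, and a vector killed by all raising entries is \emph{singular}. This is the convention of \cite{Lu23} with the order of the indices reversed.

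For a column $z\in\C^N$, let $M(z)$ be the Verma module generated by a singular vector $\zeta$ of degree $0$ with $\omega_{ii}\zeta=(z_i+\varrho_{i-1})\zeta$. It is $Q_+$-graded, and
\begin{equation}\label{eq:wt}
\omega_{jj}\big|_{M(z)_\beta}=z_j+\varrho_{j-1}-s_j\beta_j .
\end{equation}
Writing $\ch X=\sum_\beta\dim X_\beta\,x^{-\beta}$, we have
\[
\ch M(z)=\fD^{-1},\qquad \fD=\prod_{i<j}(1-s_is_j\,x_j/x_i)^{s_is_j}.
\]

\begin{lem}\label{lem:verma}
Let $(r_{ij})=(u+\Omega)^{-1}$ on $V\otimes M(z)$, and put
\[
\pi_i=\prod_{a\le i}\Big(1-\frac{s_a}{u+z_a}\Big),\qquad r_i=\frac{\pi_{i-1}}{u+z_i}.
\]
\begin{enumerate}
\item We have $r_{ii}\zeta=r_i\zeta$, and $\omega_{ia}r_{ai}\zeta=s_a(r_a-r_i)\zeta$ for $a<i$.
\item We have $(\Omega-z_1)\cdots(\Omega-z_N)=0$.
\item If $|z_a-z_b|>d+1$ for all $a\ne b$, then every singular vector of $M(z)$ of depth at most $d$ is a multiple of $\zeta$.
\end{enumerate}
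\end{lem}

\begin{proof}
(1) Relation \eqref{eq:gl} stays true when $\omega_{kl},\omega_{kj},\omega_{il}$ are replaced by $r_{kl},r_{kj},r_{il}$. Let $r_i$ denote for the moment the eigenvalue of $r_{ii}$ on $\zeta$. For $a<i$ we get $\omega_{ia}r_{ai}\zeta=[\omega_{ia},r_{ai}]\zeta=s_a(r_a-r_i)\zeta$. The $(i,i)$ entry of $(u+\Omega)(u+\Omega)^{-1}=1$ now gives $(u+z_i)r_i=1-\sum_{a<i}s_ar_a$. By induction the right side is $\pi_{i-1}$.

(2) This is the characteristic identity of \cite{JG79}. The module $V\otimes M(z)$ has a filtration with quotients $M(z+s_i\delta_i)$. Comparing eigenvalues of the quadratic Casimir element shows that $\Omega$ preserves the filtration and acts on the $i$-th quotient by $z_i$.

(3) The series $1-\sum_as_ar_{aa}$ is central and acts on $M(z)$ by $\pi_N$. A singular vector of degree $\beta$ generates a quotient of $M(z')$ with $z'_a=z_a-s_a\beta_a$, so $z$ and $z'$ give the same $\pi_N$. Each $-z_a$ is a pole of $\pi_N$, hence $z_a=z'_b$ for some $b$. Since $|\beta_b|\le d$, this forces $b=a$ and $\beta_a=0$.
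\end{proof}

\subsection{The reflection superalgebra}
Fix $\bm\ve\in\{\pm1\}^N$ and let $G=\mathrm{diag}(\ve_1,\dots,\ve_N)$.

\begin{dfn}
The \emph{twisted super Yangian} $\B=\B_{\bm s,\bm\ve}$ is generated by the entries $b_{ij}^{(r)}$ of $B(u)=G+\sum_{r\ge1}B^{(r)}u^{-r}$, subject to
\[
R(u-v)B_1(u)R(u+v)B_2(v)=B_2(v)R(u+v)B_1(u)R(u-v),\qquad B(u)B(-u)=1.
\]
\end{dfn}

Put $\Gamma_{ij}(u,v)=\sum_ab_{ia}(u)b_{aj}(v)$. In components the first relation reads
\begin{equation}\label{eq:rel}
\begin{split}
[b_{ij}(u),b_{kl}(v)]={}&(-1)^{|i||j|+|i||k|+|j||k|}\Big(\frac{b_{kj}(u)b_{il}(v)-b_{kj}(v)b_{il}(u)}{u-v}\\
&+\frac{\delta_{kj}\Gamma_{il}(u,v)-\delta_{il}\Gamma_{kj}(v,u)}{u+v}\Big)
-\delta_{ij}\frac{\Gamma_{kl}(u,v)-\Gamma_{kl}(v,u)}{u^2-v^2}.
\end{split}
\end{equation}
In particular $[b_{ii}^{(1)},b_{kl}(v)]=2s_i\ve_i(\delta_{ik}-\delta_{il})b_{kl}(v)$.

We use two facts from \cite[\S3]{Lu23}. First, by the PBW theorem, $\B$ is spanned by the ordered monomials in the $b_{ij}^{(r)}$, for any total order. Second, if $M$ is a module over the super Yangian and $L$ is a $\B$-module with matrix $B_L(u)$, then $M\otimes L$ is a $\B$-module with matrix $T(u)B_L(u)T(-u)^{-1}$. For an evaluation module $M$ this is
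\begin{equation}\label{eq:tensor}
B(u)=(u-\Omega)\,B_L(u)\,(u+\Omega)^{-1}.
\end{equation}

Multiplying $B(u)$ by a scalar series $f(u)=1+O(u^{-1})$ with $f(u)f(-u)=1$ gives another module, called a \emph{twist}. Twisting does not affect characters or submodules. We write $\C_*$ for the one-dimensional module given by the familiar solution
\[
K(u)=\frac{2uG-1}{2u+1}.
\]

\begin{rem}\label{rem:qs}
Let $\bm s$ be symmetric. Let $X(u)$ be the generating matrix of the quasi-split algebra $\mathscr Y^{\bm s}$ of \cite{Lu26}, and let $J$ be the antidiagonal matrix with entries $1$. Then $X(u)J$ satisfies the two relations above. Diagonalizing $J$ by an even matrix gives $\mathscr Y^{\bm s}\cong\B_{\bm s,\bm\ve}$, where $\ve_i=1$ exactly for $i\le\lceil N/2\rceil$. For $m\ne n$, the algebra $\mathscr Y^{\bm s}$ is the tensor product of its polynomial center and the algebra $\mathbf Y^{\bm s}_\imath$ in Drinfeld presentation \cite[\S5]{Lu26}. So in that case our results also cover all finite-dimensional irreducible $\mathbf Y^{\bm s}_\imath$-modules.
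\end{rem}

\section{Highest weight modules}\label{sec:hw}

The arguments of this section follow the methods of \cite{MR02,Lu23}. We give them because we need infinite-dimensional modules.

\subsection{The category $\cO$}

\begin{lem}\label{lem:comm}
Let $X$ be a $\Z^N$-graded $\B$-module, and suppose that $X_\beta$ consists of singular vectors. Then all $b_{ii}^{(r)}$ commute on $X_\beta$, and $\Gamma_{ii}(u,v)=\Gamma_{ii}(v,u)$ there.
\end{lem}

\begin{proof}
Put $A_i=\Gamma_{ii}(u,v)-\Gamma_{ii}(v,u)$. On $X_\beta$, relation \eqref{eq:rel} gives, for $a<i$,
\begin{gather}
[b_{ii}(u),b_{aa}(v)]=-\frac{A_a}{u^2-v^2},\qquad [b_{ii}(u),b_{ii}(v)]=\frac{s_iA_i}{u+v},\notag\\
s_a\,b_{ia}(u)b_{ai}(v)=\frac{b_{aa}(u)b_{ii}(v)-b_{aa}(v)b_{ii}(u)}{u-v}+\frac{\Gamma_{ii}(u,v)-\Gamma_{aa}(v,u)}{u+v}.\label{eq:F}
\end{gather}
Substituting into $\Gamma_{ii}(u,v)=\sum_{a\le i}b_{ia}(u)b_{ai}(v)$ and antisymmetrizing in $u,v$, we get $(u+v-\varrho_i)A_i=\sum_{a<i}s_aA_a$. By induction all $A_i$ vanish.
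\end{proof}

A \emph{highest vector} of weight $\mu=(\mu_i(u))$ is a nonzero singular vector on which each $b_{ii}(u)$ acts by the scalar series $\mu_i(u)$. By the PBW theorem it generates a module spanned by ordered monomials in lowering generators applied to it. This module has a unique irreducible quotient, determined by $\mu$. We grade it by the weights of the $b_{ii}^{(1)}$, placing the highest vector in degree $0$. A finite-dimensional irreducible module is a sum of weight spaces, so it has a highest vector by Lemma~\ref{lem:comm}.

Let $\cO$ be the category of $Q_+$-graded $\B$-modules with finite-dimensional components, the parity being determined by the degree. By Lemma~\ref{lem:comm}, each nonzero component of minimal depth of an object contains a highest vector. So a simple object is determined by its highest weight and the degree of its highest vector. The depth of that degree is called the depth of the simple object.

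Fix $d\ge0$. By induction on the total dimension in depths at most $d$, each $X\in\cO$ has a finite filtration whose quotients are simple or vanish in depths at most $d$. Let $[X:L]$ be the number of quotients isomorphic to a given simple object $L$ of depth at most $d$. We write $X\sim_dX'$ if all these numbers agree for $X$ and $X'$. For series, $\equiv_d$ means equality of the coefficients of $x^{-\beta}$ for all $\beta$ of depth at most $d$.

\begin{lem}\label{lem:trace}
The numbers $[X:L]$ are well defined. Moreover, $X\sim_dX'$ if and only if every element of $\B$ of degree zero has the same trace on $X_\beta$ and $X'_\beta$, for all $\beta$ of depth at most $d$.
\end{lem}

\begin{proof}
Traces are additive, so it suffices to show that the trace functions of simple objects of depth at most $d$ are linearly independent. In a linear relation, choose a term of minimal depth, with highest vector in degree $\beta$. In degree $\beta$ we obtain a relation between distinct one-dimensional characters of the degree zero subalgebra, which is impossible.
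\end{proof}

The functor $M(z)\otimes-$ is exact and preserves vanishing in depths at most $d$. Hence it preserves $\sim_d$.

\subsection{Standard modules}
A highest weight $\mu$ is determined by the series
\[
\tl\mu_i=(2u-\varrho_{i-1})\mu_i+\sum_{a<i}s_a\mu_a,
\]
which satisfy
\begin{equation}\label{eq:diff}
\tl\mu_{i+1}-\tl\mu_i=(2u-\varrho_i)(\mu_{i+1}-\mu_i).
\end{equation}
Let $L\in\cO$ be simple, with highest vector $\eta$ of weight $\mu$. Then $\zeta\otimes\eta$ is a highest vector of $M(z)\otimes L$. We denote its weight by $\mu'$, and the irreducible quotient of $\B(\zeta\otimes\eta)$ by $z*L$.

\begin{lem}\label{lem:hw}
We have $\tl\mu'_i=(u-z_i-\varrho_{i-1})\,r_i\,\tl\mu_i$. Consequently
\begin{equation}\label{eq:ratio}
\frac{\tl\mu'_i}{\tl\mu'_{i+1}}=\frac{g_i(u)}{g_i(\varrho_i-u)}\cdot\frac{\tl\mu_i}{\tl\mu_{i+1}},\qquad
g_i(u)=(u-z_i-\varrho_{i-1})(u+z_{i+1}).
\end{equation}
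\end{lem}

\begin{proof}
By \eqref{eq:tensor}, $b_{ii}(u)=\sum_{a,c}(u\delta_{ia}-\omega_{ia})\,b^L_{ac}(u)\,r_{ci}$. For degree reasons, only the terms with $a=c\le i$ contribute on $\zeta\otimes\eta$. Lemma~\ref{lem:verma}(1) gives
\[
\mu'_i=(u-z_i-\varrho_{i-1})r_i\mu_i-\sum_{a<i}s_a(r_a-r_i)\mu_a
=r_i\tl\mu_i-\pi_{i-1}\mu_i-\sum_{a<i}s_ar_a\mu_a .
\]
This proves the claim for $i=1$. It also gives
\[
\mu'_{i+1}-\mu'_i=r_{i+1}\tl\mu_{i+1}-r_i\tl\mu_i-\pi_i(\mu_{i+1}-\mu_i).
\]
Multiply by $2u-\varrho_i$, and use \eqref{eq:diff} and $\pi_i=(u+z_{i+1})r_{i+1}=(u+z_i-s_i)r_i$. The result is
\[
\tl\mu'_{i+1}-\tl\mu'_i=(u-z_{i+1}-\varrho_i)r_{i+1}\tl\mu_{i+1}-(u-z_i-\varrho_{i-1})r_i\tl\mu_i,
\]
and the claim follows by induction. The two expressions for $\pi_i$ give \eqref{eq:ratio}.
\end{proof}

\begin{dfn}
A \emph{tableau} is a complex matrix $Z$ with $N$ rows. If its columns are $z^1,\dots,z^k$, put
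\[
M(Z)=M(z^1)\otimes\dots\otimes M(z^k)\otimes\C_*,\qquad L(Z)=z^1*(\cdots*(z^k*\C_*)).
\]
We call $M(Z)$ a \emph{standard module}.
\end{dfn}

The factor $(u-z_i-\varrho_{i-1})r_i$ is a product of functions of single entries of $z$. Therefore $L(Z)$ does not change when entries are permuted within the rows of $Z$. By \eqref{eq:tensor} and Lemma~\ref{lem:verma}(2),
\begin{equation}\label{eq:poly}
\big(u+\tfrac12\big)\prod_{i,c}(u+z_i^c)\cdot B(u)\quad\text{acts on $V\otimes M(Z)$ as a polynomial in $u$.}
\end{equation}
In particular each $b_{ij}^{(r)}$ acts on $M(Z)$ as a linear combination of $b_{ij}^{(1)},\dots,b_{ij}^{(Nk+1)}$.

\subsection{Rationality of highest weights}

\begin{prop}\label{prop:all}
Every irreducible highest weight module with finite-dimensional weight spaces is a twist of some $L(Z)$. In particular this holds for every finite-dimensional irreducible module.
\end{prop}

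\begin{proof}
Let $\mu$ be the highest weight and fix $i<N$. Below we replace operators of degree zero by their eigenvalues on the highest vector. Put
\[
\Theta=\sum_{a\le i}s_a\mu_a,\qquad \mu_+=\tfrac12(\tl\mu_i+\tl\mu_{i+1}),\qquad \mu_-=\mu_{i+1}-\mu_i .
\]
Summing \eqref{eq:F} and using the symmetry of $\Gamma_{aa}$, we find for $j=i,i+1$ that
\[
\frac{(u+v-\varrho_i)\Gamma_{jj}+\sum_{a\le i}s_a\Gamma_{aa}}{u+v}=\mu_j(u)\mu_j(v)+\frac{\Theta(u)\mu_j(v)-\Theta(v)\mu_j(u)}{u-v}.
\]
The difference of these two equations determines $\Gamma_{i+1,i+1}-\Gamma_{ii}$. Inserting it in \eqref{eq:F} gives
\begin{equation}\label{eq:bez}
s_i(u-v)(u+v-\varrho_i)\,b_{i+1,i}(u)b_{i,i+1}(v)=\mu_+(u)\mu_-(v)-\mu_+(v)\mu_-(u).
\end{equation}

We claim that $q_i=\tl\mu_i/\tl\mu_{i+1}$ is rational and that $q_i(u)q_i(\varrho_i-u)=1$. If $\mu_+=0$, then $q_i=-1$. Otherwise put $\gamma=\mu_-/\mu_+$. Setting $v=\varrho_i-u$ in \eqref{eq:bez} shows that $\gamma$ is a Laurent series in $t^{-1}$, where $t=(u-\varrho_i/2)^2$. The component of degree $\delta_i-\delta_{i+1}$ is finite-dimensional, so the eigenvalue of $b_{i+1,i}(u)b_{i,i+1}(v)$ is a finite sum of products $f(u)g(v)$. By \eqref{eq:bez}, the same is true of $(\gamma(t)-\gamma(t'))/(t-t')$. Thus the Hankel matrix of $\gamma$ has finite rank, and $\gamma$ is rational by Kronecker's theorem. The claim follows from
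\[
q_i=\frac{1-(u-\varrho_i/2)\gamma}{1+(u-\varrho_i/2)\gamma}.
\]

Divide $q_i$ by the corresponding function for $\C_*$. The quotient satisfies the same functional equation and equals $1$ at infinity. Hence it has the form $g(u)/g(\varrho_i-u)$ with $g$ monic of even degree: take its numerator, multiplied by $u-\varrho_i/2$ if the degree is odd. Split $g$ into monic quadratic factors. For each of them choose a column $z$ such that $g_i$ in \eqref{eq:ratio} is that factor and $z_{j+1}=z_j-s_j$ for $j\ne i$. The latter condition gives $g_j(u)=g_j(\varrho_j-u)$.

Doing this for all $i$ produces a tableau $Z$ such that $L(Z)$ has the same ratios $q_i$ as the given module. So the two highest weights differ by a common scalar factor $f(u)$. Unitarity gives $\mu_1(u)\mu_1(-u)=1$ for every highest weight, whence $f(u)f(-u)=1$.
\end{proof}

\section{Graded Hecke algebras and the Drinfeld functor}\label{sec:hecke}

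\subsection{Graded Hecke algebras}
Let $y_1,\dots,y_l$ be the standard coordinates on a Cartan subalgebra $\mathfrak t$ of $\mathfrak{sp}_{2l}$. The simple roots are $\alpha_i=y_i-y_{i+1}$ for $i<l$, and $\alpha_l=2y_l$. Let $\tau_i$ be the simple reflections of the Weyl group $W$. The \emph{graded Hecke algebra} is $\bH=\C W\otimes\C[y]$, with the cross relations
\[
\tau_if-f^{\tau_i}\tau_i=(f-f^{\tau_i})/\alpha_i,\qquad f\in\C[y].
\]
Its center is $\C[y]^W$. Let $\bH^A_l$ be the subalgebra generated by $\fS_l$ and $\C[y]$. We write $\Ind$ for induction to $\bH$ from a parabolic subalgebra $\bH^A_{l_1}\otimes\dots\otimes\bH^A_{l_q}$.

For $h\in\mathfrak t$, let $\Sp_h$ be its centralizer in $\Sp_{2l}$. This connected group has finitely many orbits on $\mathfrak g_h=\{e\in\mathfrak{sp}_{2l}:[h,e]=e\}$. For $e\in\mathfrak g_h$, let $A_e$ be the component group of its stabilizer in $\Sp_h$; it is an elementary abelian $2$-group. The group $W\times A_e$ acts on the total cohomology $H^*(\mathcal B_e)$ of the Springer fiber. We normalize the action so that $H^0$ is trivial.

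Let $\Phi(h)$ be the set of $\Sp_h$-conjugacy classes of pairs $\phi=(e,\rho)$, with $\rho$ an irreducible representation of $A_e$, such that
\[
\mathsf E_\phi=\Hom_{A_e}(\rho,H^*(\mathcal B_e))\ne0 .
\]
Let $\IC_\phi$ be the corresponding intersection cohomology complex on $\mathfrak g_h$, and let $\mathcal H^*_e\IC_\phi$ be its total stalk at $e$. For $\psi=(e,\rho)\in\Phi(h)$ put
\[
\mathsf P_{\psi\phi}=\dim\Hom_{A_e}(\rho,\mathcal H^*_e\IC_\phi).
\]
The matrix $\mathsf P$ is unitriangular for the closure order. It is computed by an algorithm of Lusztig \cite{Lus10}, and the $W$-modules $\mathsf E_\phi$ are computed by Green functions \cite{Sho83}.

A \emph{segment} $[a,a+r-1]$ of length $r$ defines the one-dimensional $\bH^A_r$-module on which $\fS_r$ acts trivially and $(y_1,\dots,y_r)=(a+r-1,\dots,a)$. For a list $\mathbf m$ of segments of total length $l$, let $\Ind(\mathbf m)$ be the module induced from their product. The listed values of the $y_i$ define $h_{\mathbf m}\in\mathfrak t$. The sum $e_{\mathbf m}$ of the simple root vectors of the corresponding Levi subalgebra lies in $\mathfrak g_{h_{\mathbf m}}$. If $h_{\mathbf m}\in Wh$, we conjugate $e_{\mathbf m}$ into $\mathfrak g_h$.

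\begin{thm}[Kazhdan--Lusztig, Ginzburg, Lusztig]\label{thm:KL}
The simple $\bH$-modules with central character $Wh$ can be labelled as $\mathsf L_\phi$, $\phi\in\Phi(h)$, so that the following hold in the Grothendieck group.
\begin{enumerate}
\item The $W$-module $\mathsf E_\psi$ extends to an $\bH$-module of class $\sum_\phi\mathsf P_{\psi\phi}[\mathsf L_\phi]$.
\item If $h_{\mathbf m}\in Wh$, then $[\Ind(\mathbf m)]=\sum_\phi\dim\mathcal H^*_{e_{\mathbf m}}\IC_\phi\cdot[\mathsf L_\phi]$.
\end{enumerate}
\end{thm}

For (1), see \cite{Lus88} and \cite[10.7]{Lus95}, or \cite[Thm.~D]{Sol21}. The affine version is in \cite{KL87} and \cite[\S8.6]{CG97}. For (2), the induction theorem \cite[1.17--1.18]{Lus02} identifies $\Ind(\mathbf m)$ with $\bigoplus_\rho\mathsf E_{(e_{\mathbf m},\rho)}$ when the segments are in general position. Both modules depend polynomially on the positions of the segments, so their classes always agree. The multiplicity of $\mathsf L_\phi$ in this direct sum is the dimension of the whole stalk.

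\subsection{The Drinfeld functor}
Let $W$ act on $V^{\otimes l}$ on the right, with $\tau_i$ acting by $P_i=P_{i,i+1}$ for $i<l$, and $\tau_l$ by $P_l=G_l$. For a finite-dimensional $W$-module $\mathsf M$, grade $V^{\otimes l}\otimes_{\C W}\mathsf M$ by giving $v_i$ the weight $\delta_i$. Averaging over $W$ shows that its character is
\begin{equation}\label{eq:frob}
\mathsf c(\mathsf M)=\frac1{|W|}\sum_{w\in W}\tr(w,\mathsf M)\prod_{\text{cycles of }w}p_r^{\pm},
\end{equation}
where a positive, respectively negative, cycle of length $r$ contributes
\[
p_r^+=\sum_is_i^{r-1}x_i^r,\qquad p_r^-=\sum_i\ve_is_i^{r-1}x_i^r .
\]

Consider the right $\bH$-module $\bV=V^{\otimes l}\otimes_{\C W}\bH=V^{\otimes l}\otimes\C[y]$. Put $\bar R(u)=(u-P)/(u-1)$, so that $\bar R(u)\bar R(-u)=1$. The super Yangian acts on $\bV$ by $T(u)=\bar R_{01}(u-y_1)\cdots\bar R_{0l}(u-y_l)$. Hence $\B$ acts on $\bV=\bV\otimes\C_*$ by
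\begin{equation}\label{eq:action}
B(u)=\bar R_{01}(u-y_1)\cdots\bar R_{0l}(u-y_l)\,K_0(u)\,\bar R_{0l}(u+y_l)\cdots\bar R_{01}(u+y_1).
\end{equation}
The next statement is a form of results in \cite{CGM14} and \cite[\S7]{Lu23}, which extend \cite{Dri86,Ara99}. We prove it in our normalization.

\begin{prop}\label{prop:drinfeld}
The actions of $\B$ and $\bH$ on $\bV$ commute, and
\[
\F(\mathsf M)=\bV\otimes_{\bH}\mathsf M=V^{\otimes l}\otimes_{\C W}\mathsf M
\]
is an exact functor to $\B$-modules. The nonzero modules $\F(\mathsf L_\phi)$, $\phi\in\Phi(h)$, are irreducible and pairwise nonisomorphic.
\end{prop}

\begin{proof}
Right multiplication by $\tau_i$ on $\bV$ is $(P_i-\alpha_i^{-1})\bar\tau_i+\alpha_i^{-1}$, where $\bar\tau_i$ is the reflection acting on $\C[y]$. For $i<l$, the operator $(P_i-\alpha_i^{-1})\bar\tau_i$ commutes with $T(u)$ by the Yang--Baxter equation. For $i=l$ it commutes with \eqref{eq:action} by the reflection equation, because $G-1/(2y_l)$ is proportional to $K(y_l)$. So the actions commute. As $\bV$ is a finitely generated projective $\bH$-module, $\F$ is exact.

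We claim that $\End_{\bH}(\bV)$ is generated by $\B$ and $\C[y]^W$. Filter it by the degree in $y$. The leading term of an endomorphism commutes with all $P_i\bar\tau_i$, so it lies in $(\mathcal A^{\otimes l})^{\fS_l}$, where
\[
\mathcal A=\mathrm{span}\{E_{ij}y^r:\ve_i\ve_j=(-1)^r\}.
\]
This algebra of symmetric tensors is generated by the sums $\sum_ca^{(c)}$, $a\in\mathcal A$, where $a^{(c)}$ acts in the $c$-th factor. By \eqref{eq:action}, the element $b_{ij}^{(r+1)}$ acts with degree at most $r$. Modulo $\C[y]^W$, its part of degree $r$ is
\[
\pm\big(\ve_j+(-1)^r\ve_i\big)\sum_cE_{ji}^{(c)}y_c^r .
\]
So all the generators occur as leading terms, and the claim follows by induction on the degree.

Since $\bV$ is projective, $\F$ is an idempotent truncation up to Morita equivalence. It therefore sends simple modules to zero or to pairwise nonisomorphic simple $\End_{\bH}(\bV)$-modules. Finally, $\C[y]^W$ acts on all $\F(\mathsf L_\phi)$ by the same scalars.
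\end{proof}

\subsection{Modules attached to partitions}
Let $\nu$ be a partition of $r$ and let $a\in\C$. The Specht module $S^\nu$ becomes an $\bH^A_r$-module $S^\nu(a)$ through $y_i\mapsto a+\sum_{j>i}(i\,j)$. Let $V_\nu(a)$ be the evaluation module $V^{\otimes r}\otimes_{\fS_r}S^\nu$ with $\Omega=a+\sum_cP_{0c}$.

Suppose that $\nu$ contains the rectangle with $m$ rows and $n$ columns, and that $\nu_{m+1}\le n$. Then $V_\nu(a)$ is irreducible. Its highest weight is found by removing from $\nu$, successively for $i=1,\dots,N$, the first row if $s_i=1$ and the first column if $s_i=-1$, and counting the removed boxes; see \cite{BR87} and \cite[Chs.~2--3]{CW12}. In our coordinates, $V_\nu(a)$ is a quotient of $M(z)$, where
\begin{equation}\label{eq:hook}
z_i=\begin{cases}a+\nu_t-t+1,& i\text{ is the $t$-th even index},\\
a-\nu'_t+t-1,& i\text{ is the $t$-th odd index}.\end{cases}
\end{equation}

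\begin{lem}\label{lem:ind}
Let $\mathsf I=\Ind\big(S^{\nu^1}(a_1)\boxtimes\dots\boxtimes S^{\nu^q}(a_q)\big)$. Then $\F(\mathsf I)$ is a twist of $V_{\nu^1}(a_1)\otimes\dots\otimes V_{\nu^q}(a_q)\otimes\C_*$.
\end{lem}

\begin{proof}
The action of the super Yangian on $\bV$ commutes with $\bH^A_l$. Hence $\F(\mathsf I)$ is the tensor product of the Yangian modules $V^{\otimes|\nu^b|}\otimes_{\fS_{|\nu^b|}}S^{\nu^b}(a_b)$ with $\C_*$. Symmetric functions of the $y_i$ act on $S^\nu(a)$ by scalars. So it suffices to show that on $V^{\otimes r}\otimes_{\fS_r}S^\nu(a)$,
\[
R_{01}(u-y_1)\cdots R_{0r}(u-y_r)=1-\frac{\sum_cP_{0c}}{u-a}.
\]
The first factor commutes with permutations of $2,\dots,r$, so by induction we may replace the other factors by $1-\sum_{c\ge2}P_{0c}/(u-a)$. Since $P_{01}P_{0c}=P_{1c}P_{01}$, the product becomes
\[
1-\frac{\sum_{c\ge2}P_{0c}}{u-a}-\Big(u-a-\sum_{c\ge2}P_{1c}\Big)\frac{P_{01}}{(u-y_1)(u-a)}.
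\]
In the tensor product over $\fS_r$, the factor in parentheses may be replaced by $u-a-\sum_{c\ge2}(1\,c)=u-y_1$.
\end{proof}

Let $\Sigma$ be the set of tuples $\sigma=(\sigma_b)$, where $\sigma_b$ permutes the rows of $\nu^b$ and $\nu^b_i-i+\sigma_b(i)\ge0$ for all $i$. Let $\mathbf m(\sigma)$ be the list of the nonempty segments
\[
[\,a_b+1-\sigma_b(i),\ a_b+\nu^b_i-i\,].
\]
The determinantal formula for the modules $S^\nu(a)$, see \cite{Che87} and \cite[\S5]{Suz98}, gives
\begin{equation}\label{eq:JT}
[\mathsf I]=\sum_{\sigma\in\Sigma}\sgn(\sigma)\,[\Ind(\mathbf m(\sigma))].
\end{equation}
Every $h_{\mathbf m(\sigma)}$ is $W$-conjugate to the element $h\in\mathfrak t$ whose coordinates are the numbers $a_b+j-i$, for all boxes $(i,j)$ of all $\nu^b$.

\section{Main results}\label{sec:main}

\subsection{The completion of a tableau}
Fix a tableau $Z=(z_i^c)$ with $k\ge1$ columns and an integer $d\ge0$. Choose $C\ge1$ with $|z_i^c|\le C$ for all $i,c$. Put $p=N^2k+1$, and choose an integer $\kappa$ with
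\begin{equation}\label{eq:kappa}
\kappa>D(2pC+d),\qquad\text{where }D=(p+1)^{N-1}.
\end{equation}

Let $i_1,\dots,i_N$ be the even indices in increasing order, followed by the odd indices in decreasing order. Consider the triples $(c,t,t')$ with $1\le c\le k$ and $1\le t\ne t'\le N$. Number them by $\iota(c,t,t')=0,1,2,\dots$ in such a way that $|t-t'|$ weakly increases. For each pair $b=(c,t)$, extend the entry $z^c_{i_t}$ to a column $\hat z^b$ by
\[
\hat z^b_{i_t}=z^c_{i_t},\qquad
\hat z^b_{i_{t'}}=z^c_{i_t}+\sgn(t-t')\,\kappa\,(D+1)^{\iota(c,t,t')}\quad(t'\ne t).
\]
These $Nk$ columns form the \emph{completion} $\widehat Z$. Each of its rows consists of the same row of $Z$ together with $(N-1)k$ new entries.

The sequence $\hat z^b_{i_1},\dots,\hat z^b_{i_N}$ decreases by integer steps of size at least $\kappa$. Put
\[
a_b=\hat z^b_{i_{m+1}}+m-n+1\quad\text{if }n>0,\qquad a_b=\hat z^b_{i_m}+m-1\quad\text{if }n=0 .
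\]
Then $\hat z^b$ has the form \eqref{eq:hook}, with $a=a_b$, for a unique partition $\nu^b$ of the kind considered there. These partitions and the numbers $a_b$ define $l=\sum_b|\nu^b|$ and the objects $\mathsf I$, $\Sigma$, $\mathbf m(\sigma)$, $h$ of Section~\ref{sec:hecke}. The sum $\lambda\in\Z^N$ of the highest weights of the $V_{\nu^b}(a_b)$ is given by
\[
\lambda_i=s_i\sum_b(\hat z^b_i+\varrho_{i-1}-a_b).
\]

\subsection{Characters and decomposition numbers}
For $\phi\in\Phi(h)$ define an integer and a polynomial by
\[
m_\phi=\sum_{\sigma\in\Sigma}\sgn(\sigma)\dim\mathcal H^*_{e_{\mathbf m(\sigma)}}\IC_\phi,\qquad
\chi_\phi=\sum_{\psi\in\Phi(h)}(\mathsf P^{-1})_{\phi\psi}\,\mathsf c(\mathsf E_\psi).
\]

\begin{thm}\label{thm:main}
There is a bijection $L\mapsto\phi(L)$ from the isomorphism classes of simple subquotients of $M(Z)$ of depth at most $d$ onto the set
\[
\{\phi\in\Phi(h):\ m_\phi\ne0,\ \ x^{-\lambda}\chi_\phi\not\equiv_d0\},
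\]
such that
\begin{equation}\label{eq:main}
[M(Z):L]=m_{\phi(L)},\qquad \ch L\equiv_d\fD^{(N-1)k}\,x^{-\lambda}\chi_{\phi(L)} .
\end{equation}
The parameter of $L(Z)$ is the unique $\phi$ with $m_\phi\ne0$ such that $x^\lambda$ occurs in $\chi_\phi$.
\end{thm}

By Proposition~\ref{prop:all}, this determines the character of every irreducible highest weight module with finite-dimensional weight spaces.

\begin{proof}
We use Proposition~\ref{prop:sep} and Corollary~\ref{cor:rows}, which are proved in the next section.

Arrange the new entries of $\widehat Z$ into $(N-1)k$ columns, keeping each entry in its row. Let $A$ be the tensor product of the corresponding Verma modules. Adjoin these columns to $Z$ one at a time and apply Proposition~\ref{prop:sep} at each step. For every simple subquotient $L$ of $M(Z)$ we obtain a simple object $\widehat L$ with
\[
A\otimes L\sim_d\widehat L .
\]
The highest vectors of $L$ and $\widehat L$ have the same degree, and $L\mapsto\widehat L$ is injective by Lemma~\ref{lem:hw}. By exactness of $A\otimes-$, the simple subquotients of $A\otimes M(Z)$ of depth at most $d$ are exactly the $\widehat L$ with $L$ of depth at most $d$. For these,
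\begin{equation}\label{eq:step}
[M(Z):L]=[A\otimes M(Z):\widehat L],\qquad \ch L\equiv_d\fD^{(N-1)k}\ch\widehat L .
\end{equation}

Corollary~\ref{cor:rows} gives $A\otimes M(Z)\sim_dM(\widehat Z)$. The entries of each column $\hat z^b$ differ by more than $d+1$. By Lemma~\ref{lem:verma}(3), the kernel of $M(\hat z^b)\to V_{\nu^b}(a_b)$ vanishes in depths at most $d$. Lemma~\ref{lem:ind} now gives
\[
A\otimes M(Z)\sim_d\F(\mathsf I),
\]
where $\F(\mathsf I)$ is suitably twisted and its weight $\lambda-\beta$ is placed in degree $\beta$.

By \eqref{eq:JT} and Theorem~\ref{thm:KL}(2), we have $[\mathsf I:\mathsf L_\phi]=m_\phi$. By Theorem~\ref{thm:KL}(1) and \eqref{eq:frob}, the character of $\F(\mathsf L_\phi)$ is $\chi_\phi$. Proposition~\ref{prop:drinfeld} shows that the composition factors of $\F(\mathsf I)$ are the nonzero modules $\F(\mathsf L_\phi)$ with $m_\phi\ne0$, each with multiplicity $m_\phi$. Such a factor has depth at most $d$ exactly when $x^{-\lambda}\chi_\phi\not\equiv_d0$. Define $\phi(L)$ by $\widehat L\cong\F(\mathsf L_{\phi(L)})$, with the same twist and grading. Then \eqref{eq:step} becomes \eqref{eq:main}.

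The last assertion holds because $L(Z)$ is the only simple subquotient of $M(Z)$ that is nonzero in degree $0$.
\end{proof}

\begin{eg}
Let $\bm s=(1,-1)$, and let $Z$ be one column with $z_1-z_2=1$ and $2z_1\notin\Z$. Both partitions $\nu^b$ have one row, and $\Sigma$ has one element, with the adjacent segments
\[
[z_1-\kappa+1,\ z_1-1],\qquad[z_1,\ z_1+\kappa(D+1)-2].
\]
Here $\Sp_h$ is a torus, $\mathfrak g_h=\C^{l-1}$, and $e_{\mathbf m}$ has exactly one zero coordinate. So $m_\phi=1$ for the open orbit and for the orbit of $e_{\mathbf m}$, and $m_\phi=0$ otherwise. With $t=x_2/x_1$, the two polynomials $x^{-\lambda}\chi_\phi$ are $1+t$ and $(1+t)^2-(1+t)$. Since $\fD=(1+t)^{-1}$, we recover the characters $1$ and $t$ of the composition factors of an atypical Verma module of $\mathfrak{gl}_{1|1}$.
\end{eg}

\begin{rem}
Finite-dimensional $\B$-modules can carry continuous boundary parameters, as the solutions $(uG+\gamma)/(u-\gamma)$ show. These parameters are absorbed into the entries of $Z$. For this reason only the Hecke algebra with equal parameters is needed.
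\end{rem}

\subsection{Consequences}
Although \eqref{eq:main} is stated depth by depth, one sufficiently large Hecke algebra gives the entire character.

\begin{cor}\label{cor:finite}
Let $\phi=\phi(L(Z))$, and let $\Xi_d$ be the sum of the terms of depth at most $d$ in $\fD^{(N-1)k}x^{-\lambda}\chi_\phi$.
\begin{enumerate}
\item The module $L(Z)$ is finite-dimensional if and only if, for some $d\ge N-1$, the polynomial $\Xi_d$ has no terms of depth greater than $d-N+1$. For any such $d$ we have $\ch L(Z)=\Xi_d$ and $\dim L(Z)=\Xi_d(1,\dots,1)$.
\item Let $\fD_{\bar0}$ be the product of $1-x_j/x_i$ over $i<j$ with $s_i=s_j$. For every $Z$, the series $\fD_{\bar0}^{\,p}\ch L(Z)$ is a Laurent polynomial. For all large $d$ it is the sum of the terms of depth at most $d$ in $\fD_{\bar0}^{\,p}\,\Xi_d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A lowering generator increases the depth by at most $N-1$. So if $L(Z)$ vanishes in $N-1$ consecutive positive depths, it vanishes in all greater depths.

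(2) Filter $\B$ by giving $b_{ij}^{(r)}$ the degree $r$, and filter $L(Z)$ starting from its highest vector. By \eqref{eq:rel}, $\mathrm{gr}\,\B$ is supercommutative. The symbols of raising and diagonal generators kill the cyclic vector of $\mathrm{gr}\,L(Z)$. By \eqref{eq:poly}, so do the symbols of all $b_{ij}^{(r)}$ with $r>p$. Thus $\mathrm{gr}\,L(Z)$ is a quotient of the free supercommutative algebra on the lowering generators with $r\le p$. The Hilbert--Serre theorem gives the first assertion, and Theorem~\ref{thm:main} gives the second.
\end{proof}

\begin{cor}\label{cor:pattern}
Let $Z$ and $\dot Z$ be tableaux of the same size. Suppose that for any two positions, possibly equal, and either sign, the numbers $z_i^c\pm z_j^{c'}$ and $\dot z_i^c\pm\dot z_j^{c'}$ are equal whenever one of them is an integer. Then $\ch L(Z)=\ch L(\dot Z)$.
\end{cor}

\begin{proof}
Fix $d$ and use the same $C$, $\kappa$ and $\iota$ for both tableaux. The partitions $\nu^b$ and the weight $\lambda$ are then the same. Corresponding coordinates of $h$ and $\dot h$ are obtained by adding the same integer to corresponding entries. Hence the same roots take the value $0$, respectively $1$, on $h$ and on $\dot h$. So $\Sp_h$, $\mathfrak g_h$ and the orbits of the $e_{\mathbf m(\sigma)}$ are the same for both tableaux, and therefore so are all $m_\phi$ and $\chi_\phi$. Theorem~\ref{thm:main} gives $\ch L(Z)\equiv_d\ch L(\dot Z)$ for every $d$.
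\end{proof}

\section{Tensor products with separated Verma modules}\label{sec:sep}

Fix integers $d\ge0$ and $p\ge3$ and a real number $C\ge1$, and let $D$ and $\kappa$ be as in \eqref{eq:kappa}. A tableau with $r$ columns, where $Nr<p$, is \emph{admissible} if each of its entries is written as
\[
y=y^\circ+\kappa\,\theta_y,\qquad |y^\circ|\le C,\qquad\theta_y\in\{0\}\cup\{\pm(D+1)^\iota:\iota\in\Z_{\ge0}\},
\]
and no exponent $\iota$ is used twice. An entry with $\theta_y\ne0$ is \emph{far}. Let $\mathcal Y$ be the multiset of all entries together with the number $\frac12$, for which we put $\theta=0$. Then $|\mathcal Y|\le p$. If $y$ is far, then $y\ne0$, and for every other member $y'$ of $\mathcal Y$,
\begin{equation}\label{eq:far}
|y\pm y'|\ge\kappa-2C>d+1 .
\end{equation}

\begin{prop}\label{prop:sep}
Let $(z,Z')$ be an admissible tableau whose first column $z$ consists of far entries. Then $M(z)\otimes L\sim_dz*L$ for every simple subquotient $L$ of $M(Z')$.
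\end{prop}

We keep these hypotheses and put $X=M(z)\otimes L$. The operators $\Omega$ and $B_L(u)$ both act on $V\otimes X$. The point of the proof is that certain small $B(u)$-stable subspaces are stable under each of them separately.

\subsection{Stable subspaces}
Let $\beta$ have depth at most $d$, and let $\xi$ be one of the following:
\begin{enumerate}
\item[(a)] a highest vector in $X_\beta$; then put $U=\B\xi$;
\item[(b)] a nonzero functional in $X_\beta^*$ that is a joint eigenvector of the $b_{jj}(u)$ and satisfies $\xi\circ b_{ij}(u)=0$ for $i<j$; then put $U=\xi\B\subset\bigoplus_\gamma X_\gamma^*$.
\end{enumerate}
Write $U_\gamma$ for the part of $U$ in $X_\gamma$, respectively in $X_\gamma^*$. For $1\le i\le N$ put
\[
\mathcal X_i=\bigoplus_jv_j\otimes X_{\beta+\delta_j-\delta_i},\qquad
\mathcal U_i=\bigoplus_jv_j\otimes U_{\beta+\delta_j-\delta_i}.
\]
In case (b) we use the dual basis $v_j^*$ in $\mathcal U_i$, so that $\mathcal U_i\subset\mathcal X_i^*$, and operators act on it by their transposes. The finite-dimensional space $\mathcal X_i$ is stable under $G$, $\Omega$, $B_L(u)$ and $B(u)$, and $\mathcal U_i$ is stable under $G$ and $B(u)$.

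By the PBW theorem, $U$ is obtained from $\xi$ by applying ordered monomials in lowering generators in case (a), and in raising generators in case (b). Hence only the summands with $j\le i$ occur in $\mathcal U_i$, and the $i$-th summand is one-dimensional.

Order the generators first by their pairs of indices. For $j<i$, a decomposition of $\delta_j-\delta_i$ into positive roots is a chain $j=j_0<\dots<j_t=i$. By \eqref{eq:poly}, we need at most $p$ generators for each root. So the $j$-th summand has dimension at most $p(p+1)^{i-j-1}$, and
\begin{equation}\label{eq:dim}
\dim\mathcal U_i\le(p+1)^{i-1}\le D .
\end{equation}

\begin{lem}\label{lem:stable}
Each $\mathcal U_i$ is stable under $\Omega$ and $B_L(u)$.
\end{lem}

\begin{proof}
Write $\mathcal U=\mathcal U_i$, and let $n_j$ be the dimension of its $j$-th summand. By \eqref{eq:poly}, $B(u)$ is a rational function on $\mathcal X_i$ whose denominator divides $\prod_{y\in\mathcal Y}(u+y)$. The function $f(u)=\det(GB(u)|_{\mathcal U})$ satisfies $f(\infty)=1$, and unitarity gives $f(u)f(-u)=1$. Therefore, in lowest terms,
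\[
f(u)=\prod_{y\in\mathcal Y}\Big(\frac{u-y}{u+y}\Big)^{c_y},\qquad0\le c_y\le\dim\mathcal U\le D .
\]

\emph{Step 1. We show that $c_{z_j}=n_j$.} The coefficient of $u^{-1}$ in $f$ is $-2\sum_yc_yy=\tr(GB^{(1)}|_{\mathcal U})$. By \eqref{eq:tensor} and \eqref{eq:wt}, the operator $-\frac12\ve_jb_{jj}^{(1)}$ acts on $X_\gamma$ by the scalar
\[
\sum_{y\text{ in row }j}y\ +\ \Big(r\varrho_{j-1}-s_j\gamma_j+\frac{1+\ve_j}4\Big),
\]
where $r$ is the number of columns of $(z,Z')$. For $\gamma=\beta+\delta_j-\delta_i$, the term in parentheses has absolute value at most $r(N-1)+d+\frac32\le p+d$.

Put $n(y)=n_j$ for an entry $y$ in row $j$, and $n(y)=0$ for the extra member $\frac12$. We obtain
\[
\Big|\sum_{y\in\mathcal Y}(c_y-n(y))\,y\Big|\le D(p+d).
\]
Since $|c_y-n(y)|\le D$, it follows that
\[
\kappa\,\Big|\sum_{y\in\mathcal Y}(c_y-n(y))\,\theta_y\Big|\le DpC+D(p+d)<\kappa .
\]
The last sum is an integer, so it vanishes. It is a combination of distinct powers of $D+1$ with integer coefficients of absolute value at most $D$. So all these coefficients vanish, and in particular $c_{z_j}=n_j$.

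\emph{Step 2. We identify $c_{z_j}$ with a rank.} By \eqref{eq:far}, $B(u)$ has at most a simple pole at $u=-z_j$, while $B(u)^{-1}=B(-u)$ is regular there. Thus the Smith normal form of $B(u)|_{\mathcal U}$ at this point has only the exponents $0$ and $-1$. Consequently the residue of $B(u)|_{\mathcal U}$ has rank $c_{z_j}=n_j$.

The $z_j$ are distinct, so Lemma~\ref{lem:verma}(2) gives $\Omega=\sum_jz_j\Pi_j$, where the $\Pi_j$ are orthogonal idempotents with sum $1$. By \eqref{eq:tensor}, on $\mathcal X_i$ we have
\[
\operatorname*{Res}_{u=-z_j}B(u)=S_j\Pi_j,\qquad S_j=-(z_j+\Omega)\,B_L(-z_j).
\]
The operator $S_j$ is invertible. Indeed, $z_j+z_a\ne0$ for all $a$. Also $B_L(u)$ is regular at both points $\pm z_j$ by \eqref{eq:poly} and \eqref{eq:far}, and $B_L(z_j)B_L(-z_j)=1$.

\emph{Step 3. We count dimensions.} In case (a), Step 2 gives $\dim\Pi_j\mathcal U=n_j$. Since $\sum_jn_j=\dim\mathcal U$, the inclusion $\mathcal U\subset\bigoplus_j\Pi_j\mathcal U$ is an equality.

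In case (b), the transposed residue $\Pi_j^*S_j^*$ maps $\mathcal U$ onto an $n_j$-dimensional subspace of $\mathcal U\cap\operatorname{Im}\Pi_j^*$. So $\mathcal U$ is the direct sum of these intersections.

In both cases $\mathcal U$ is stable under $\Omega$. It is then stable under $B_L(u)=(u-\Omega)^{-1}B(u)(u+\Omega)$.
\end{proof}

\subsection{Irreducibility in bounded depth}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $\eta$ be the highest vector of $L$. Put $X'=\B(\zeta\otimes\eta)$, and let $X''$ be the kernel of $X'\to z*L$. We must show that $X''$ and $X/X'$ vanish in depths at most $d$.

Suppose that $X''$ does not. By Lemma~\ref{lem:comm}, a nonzero component of $X''$ of minimal depth contains a highest vector $\xi$. Apply Lemma~\ref{lem:stable} in case (a). The vectors $\Omega(v_i\otimes\xi)$ and $B_L(u)(v_i\otimes\xi)$ lie in $\mathcal U_i$, so they have no components along $v_j$ for $j>i$. As this holds for all $i$, the vector $\xi$ is killed by the raising operators of each tensor factor separately. Since $L$ is simple, its singular vectors are the multiples of $\eta$. Hence $\xi=\zeta'\otimes\eta$, where $\zeta'$ is singular of depth at most $d$. By \eqref{eq:far} and Lemma~\ref{lem:verma}(3), $\zeta'$ is a multiple of $\zeta$. This contradicts $\xi\in X''$.

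Suppose now that $(X/X')_\beta\ne0$, where the depth of $\beta$ is minimal and at most $d$. By Lemma~\ref{lem:comm}, the $b_{jj}(u)$ have a joint eigenvector $\xi\in(X/X')_\beta^*\subset X_\beta^*$. By minimality, $\xi$ is of type (b). Lemma~\ref{lem:stable} shows that $\xi$ vanishes on the images of all lowering operators of each tensor factor. These images together with $\zeta\otimes\eta$ span $X$. Since $\xi$ also vanishes on $X'$, we get $\xi=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:rows}
If $\dot Z$ is obtained from an arbitrary tableau $Z$ by permuting entries within rows, then $M(Z)\sim_dM(\dot Z)$ for every $d$.
\end{cor}

\begin{proof}
Fix $d$, the size of $Z$ and the permutations. Suppose first that $Z$ is admissible, for some choice of $p$, $C$ and $\kappa$, and that all its entries are far. Repeated use of Proposition~\ref{prop:sep} gives
\[
M(Z)\sim_dL(Z)\cong L(\dot Z)\sim_dM(\dot Z).
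\]
Such tableaux are Zariski dense, because each $y^\circ$ may vary in a disc. In PBW bases of the Verma modules, every element of $\B$ acts on $M(Z)$ by a matrix that is polynomial in the entries of $Z$. Hence the trace identities of Lemma~\ref{lem:trace} extend from this dense set to all $Z$.
\end{proof}

\end{document}
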